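\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\allowdisplaybreaks[1]

\newcommand\up{\uparrow}
\newcommand\dn{\downarrow}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathcal{E}}
\newcommand\cone{\mathcal{C}}
\newcommand\cL{\mathcal{L}}
\newcommand\tr{\operatorname{tr}}
\newcommand\av[1]{\langle#1\rangle}
\newcommand\ket[1]{|{#1}\rangle}
\newcommand\bra[1]{\langle{#1}|}

\begin{document}

\title{Fractional super Efimov effect of two-dimensional bosons with internal states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Short-range forces can bind a few particles into infinitely many states, and the growth of their sizes $R_n$ with the level number defines a universality class.
Four spinless bosons at a three-body resonance in two dimensions obey the semisuper Efimov law, $\ln R_n\propto n^2$, but only if they have no two-body interaction.
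Here we prove that internal states turn this single law into a continuum of laws.
When pairs interact in some spin channels and not in others, the zero-energy trimer decays as $r^{-2}(\ln r)^{-\nu}$, where $\nu$ is an eigenvalue of a sum of three channel projectors and need not be an integer.
We determine the leading asymptotics of the number of tetramers, including its coefficient, for every $\nu$.
The semisuper Efimov effect survives with a new universal coefficient for $\nu<1/2$, whereas $\ln R_n\propto n^{1/(1-\nu)}$ for $1/2<\nu<1$.
Two-component bosons whose only noninteracting pair channel is $\cos\alpha\ket{\up\up}+\sin\alpha\ket{\dn\dn}$ realize $\nu=2\sin^2\alpha$.
Every real exponent $p\geq2$ in $\ln R_n\propto n^p$ thus occurs for four bosons with finite-range forces.
\end{abstract}

\maketitle

\section{Introduction}
Two particles with a finite-range interaction have at most finitely many bound states.
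This need not be true of three or more.
If a subsystem is tuned to bind at exactly zero energy, the exchange of its constituents produces a force of unlimited range, and ever larger bound states can accumulate at the threshold~\cite{Naidon}.
Their sizes $R_n$, which we identify with the inverse binding momenta, grow according to laws that do not depend on the shape of the potential.

The first such law was the Efimov effect of three bosons in three dimensions, $\ln R_n\propto n$~\cite{Efimov}.
It was followed by the super Efimov effect of three fermions in two dimensions, $\ln\ln R_n\propto n$~\cite{NMS}.
Between them lies the semisuper Efimov effect found by Nishida~\cite{Nishida}, in which four spinless bosons at a three-body resonance in two dimensions have $\ln R_n\simeq(\pi n)^2/27$.
His renormalization group (RG) analysis also showed that a two-body interaction with a finite scattering length destroys the infinite tower.

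The quadratic law has since been found in mixed dimensions~\cite{ZhangYu,Nishida2025} and for unequal masses~\cite{Horinouchi}.
Horinouchi showed that weak two-body interactions leave a finite part of the tower intact~\cite{Horinouchi}.
Rau and Schulz proved that the tetramers are infinite in number when only three-body forces act, and left the effect of pair forces open~\cite{RauSchulz}.
Very recently, Sun and Zhang obtained the laws $\ln R_n\propto n^2\ln n$, $n^2\ln^2n$, $n^4$, and $n^4\ln^4n$, as well as a triple exponential law, by RG and numerical methods~\cite{SunZhang}.
Their lattice particles have long-range hopping and interact at a single site.
All these laws form a discrete list.
It is therefore natural to ask whether the exponent $p$ in $\ln R_n\propto n^p$ is restricted to special values, and whether an infinite tower really requires all pair interactions to vanish.

\begin{table}[b]
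\caption{\label{tab:laws}
Scaling laws proved in this paper.
The exponent $\nu$ is an eigenvalue of the spin matrix $M$ in Eq.~(\ref{eq:M}), and $\Gamma=\sqrt{27}\,\tr\sqrt\rho$, where $\rho$ is the one-body spin density matrix in the tail of the trimer.
The constants $Z$ and $\gamma_1$ are given in Eqs.~(\ref{eq:W}) and (\ref{eq:count}).
The induced boson-trimer potential is $-27\rho\,W(\ln R)/4R^2$.
Reference~\cite{Nishida} treats $\nu=0$, $\rho=1$, and also $\nu=3$.}
\begin{ruledtabular}
\begin{tabular}{llll}
Exponent & $W(s)$ & $\ln R_n$ at large $n$ & Class \\[2pt]\hline
$0\leq\nu<1/2$ & $(1-2\nu)/s$ & $(\pi n/\Gamma)^2/(1-2\nu)$ & Semisuper Efimov \\
$\nu=1/2$ & $1/(s\ln s)$ & $2(\pi n/\Gamma)^2\ln n$ & Modified semisuper Efimov \\
$1/2<\nu<1$ & $Z/s^{2\nu}$ & $[2(1-\nu)\pi n/(\Gamma\sqrt Z)]^{1/(1-\nu)}$ & Fractional super Efimov \\
$\nu=1$ & $Z/s^2$ & $e^{[1+o(1)]\pi n/\gamma_1}$ if $\gamma_1>0$ & Super Efimov \\
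$\nu>1$ & $Z/s^{2\nu}$ & Finitely many states &
\end{tabular}
\end{ruledtabular}
\end{table}

In this paper we answer both questions in the negative, keeping the quadratic dispersion, translation invariance, and finite-range forces of the original problem.
The new ingredient is an internal state of the bosons, which we call spin.
Spin is known to enrich the Efimov effect in three dimensions by changing its scaling factor~\cite{Colussi}.
In two dimensions we find that it changes the form of the law, as summarized in Table~\ref{tab:laws}.
In particular, two-component bosons with a single noninteracting pair channel $\cos\alpha\ket{\up\up}+\sin\alpha\ket{\dn\dn}$ have infinitely many tetramers at a three-body resonance for all $0\leq\alpha<\pi/4$, with
\begin{align}\label{eq:headline}
\ln R_n\propto n^{1/\cos2\alpha}\qquad(\pi/6<\alpha<\pi/4).
\end{align}
The exponent takes every value between $2$ and $\infty$.
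The induced potential $-1/[R^2(\ln R)^{2\nu}]$ interpolates between those of the semisuper ($\nu=1/2$) and super ($\nu=1$) Efimov effects, so we refer to Eq.~(\ref{eq:headline}) as a fractional super Efimov effect.

\section{Model analysis}
We begin with a class of Hamiltonians for which the results can be proved, and consider more general potentials in the next section.
Take identical bosons in the plane with $D$ degenerate spin states, and set $\hbar=2m=1$:
\begin{align}\label{eq:H}
H=-\sum_i\nabla_i^2+V+U,\qquad
V=\sum_{i<j}v(z_{ij})P_{ij},\qquad U=\sum_{i<j<k}U_{ijk}.
\end{align}
Here $z_{ij}=|\bm r_i-\bm r_j|/\sqrt2$, and $v\geq0$ is bounded, of finite range, and not almost everywhere zero.
The matrix $P$ is an orthogonal projector on $\C^D\otimes\C^D$ that commutes with the exchange of the two spins.
Pairs repel in the range of $P$ and are free in its kernel.
The three-body potential is a bounded Hermitian matrix that respects permutation symmetry and has compact support in the relative coordinates of the three bosons.
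We remove the center of mass and use orthonormal Jacobi coordinates, so that the kinetic energy is $-\Delta$.
All wave functions are totally symmetric, and $\simeq$ between two scalars means that their ratio tends to one.

Three bosons have a relative coordinate $\xi\in\R^4$ with hyperradius $r=|\xi|=e^s$.
We write $h$ for their Hamiltonian and $h[\psi]$ for its quadratic form.
Let $\mathcal H$ be the completion of the smooth, compactly supported wave functions with respect to $Q_0[\psi]=\int d^4\xi\,(|\nabla\psi|^2+\psi^\dagger V\psi)$.
By a three-body resonance we mean that $h\geq0$ and that $h\psi_0=0$ has a nonzero solution in $\mathcal H$, unique up to a factor.

Without pair forces, $\psi_0$ would generically fall off as $1/r^2$.
Each interacting pair, however, adds $2P_{ij}/(r^2s)$ to the hyperspherical potential.
The spinor coefficient $a(s)$ of $1/r^2$ then drifts according to $a'\approx-Ma/s$, where
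\begin{align}\label{eq:M}
M=P_{12}+P_{13}+P_{23}
\end{align}
acts on symmetric states of three spins.
For spinless bosons $M$ is $0$ or $3$.
With spin the three projectors need not commute, and the eigenvalues of $M$ need not be integers.

Appendix~\ref{app:tail} proves that either $r^2\psi_0$ decays faster than every power of $s$, or there are a constant $c>0$ and a unit spinor $\tau$ such that
\begin{align}\label{eq:tail}
\psi_0=\frac{A(s)}{r^2}\,\tau+\tilde\psi,\qquad A(s)=c\,s^{-\nu},\qquad M\tau=\nu\tau,
\end{align}
with a remainder that satisfies
\begin{align}\label{eq:tail_error}
\int_{e^s<|\xi|<e^{s+1}}\!d^4\xi\,\Bigl(|\nabla\tilde\psi|^2+\frac{|\tilde\psi|^2}{|\xi|^2}+\psi_0^\dagger V\psi_0\Bigr)=o(A^2e^{-2s}).
\end{align}
For a general $H$ we assume the second alternative.
For the two-component model below we prove it.
The normalization integral $I(s)=\int_{|\xi|<e^s}d^4\xi\,|\psi_0|^2$ diverges as $2\pi^2\int^sds'A^2$ for $\nu\leq1/2$ and converges for $\nu>1/2$.
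Hence
\begin{align}\label{eq:W}
W(s)\equiv\frac{2\pi^2A^2(s)}{I(s)}\simeq
\begin{cases}
(1-2\nu)/s & (\nu<1/2),\\
1/(s\ln s) & (\nu=1/2),\\
Z/s^{2\nu} & (\nu>1/2),
\end{cases}
\qquad Z\equiv\frac{2\pi^2c^2}{I(\infty)}.
\end{align}
In every case $A^2/I\to0$, which provides the small parameter in what follows.

We next add a fourth boson.
For each $j$, the relative coordinate $x\in\R^6$ splits into $\xi_j\in\R^4$, which describes the three bosons other than $j$, and $y_j\in\R^2$, which locates $j$ relative to them.
The hyperradius is $R=|x|$.
Let $\tau_j$ be the linear map that places a given spin state on boson $j$ and the state $\tau$ on the other three.
Then
\begin{align}\label{eq:rho}
\tau_k^\dagger\tau_j=\rho\equiv\tr_{23}\ket\tau\bra\tau\qquad(j\neq k).
\end{align}
We denote the eigenvalues of this density matrix by $\rho_\sigma$.

The origin of the attraction is easily seen.
Away from collisions, the wave function of a boson and a zero-energy trimer is proportional to the harmonic function $\sum_j\tau_j/|\xi_j|^2$.
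At $\xi_k=0$ one has $|\xi_j|^2=8R^2/9$ for $j\neq k$, so the other three terms form a background whose overlap with $\tau_k$ is $27\rho/8R^2$.
Multiplying it by the flux $4\pi^2$ of $1/|\xi_k|^2$ suggests, for a boson-trimer amplitude $f(t)\in\C^D$ at distance $e^t$, the energy functional
\begin{align}\label{eq:q}
q[f]=\int\!dt\,\Bigl[I(t)|f'|^2-\frac{27\pi^2}{2}A^2(t)\,f^\dagger\rho f\Bigr].
\end{align}

Appendices~\ref{app:channel} and \ref{app:energy} turn this picture into a two-sided estimate on the quadratic form $Q$ of the four-body Hamiltonian.
There is a smooth function $t(x)=\ln R+O(1)$ with the following property.
For any $\delta>0$ one can find a matrix function $\Phi(x)$ such that, for all large $t_0$, every Lipschitz wave function of compact support in $t>t_0$ splits linearly as $\Psi=\Phi f(t)+\Xi$, and
\begin{subequations}\label{eq:estimates}
\begin{align}
\bigl|Q(\Phi f)-8\pi q[f]\bigr|&\leq\delta\,\E[f],\label{eq:est1}\\
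|Q(\Xi,\Phi f)|^2&\leq\delta\,\E[f]\,Q(\Xi),\label{eq:est2}\\
Q(\Xi)&\geq c_0\|\Xi/R\|^2.\label{eq:est3}
\end{align}
\end{subequations}
Here $\E[f]=\int dt\,(I|f'|^2+A^2|f|^2)$, the constant $c_0>0$ is independent of $\delta$, and any Lipschitz $f$ of compact support in $t>t_0$ can occur.
Moreover, $\|\Phi f\|^2$ is comparable to $\int dt\,e^{2t}I|f|^2$, and $\|\Psi\|^2$ is at least a constant times this integral.

These estimates determine the number $N(\kappa)$ of four-body states below the energy $-\kappa^2$.
By the min-max principle, $N(\kappa)$ is the largest dimension of a subspace on which $Q(\Psi)+\kappa^2\|\Psi\|^2$ is negative.
Put $s=\ln(1/\kappa)$.
For a lower bound, needed only when $\nu\leq1$, we take $\Psi=\Phi f$ with $f$ supported in $t_0<t<s-2\ln s$.
There $\kappa^2e^{2t}I=o(A^2)$, so $N(\kappa)$ is at least the number of negative directions of $8\pi q+2\delta\E$ on this interval.

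For an upper bound we use the localization formula~\cite{CFKS},
\begin{align}\label{eq:IMS}
Q(\Psi)=\sum_iQ(\zeta_i\Psi)-\int\!d^6x\sum_i|\nabla\zeta_i|^2|\Psi|^2,\qquad\sum_i\zeta_i^2=1,
\end{align}
with an inner and an outer function that switch over $t_0<t<2t_0$.
Then $\sum_i|\nabla\zeta_i|^2\leq C/(t_0R)^2$.
The inner part, with its share of the localization error, is a Dirichlet problem in a bounded region and contributes $O(1)$ states.
For the outer part, Eqs.~(\ref{eq:estimates}) give
\begin{align}
Q(\Phi f+\Xi)\geq8\pi q[f]-3\delta\,\E[f]+\frac{c_0}{2}\|\Xi/R\|^2.
\end{align}
For large $t_0$ the last term absorbs the localization error due to $\Xi$.
The error due to $f$ is a potential of fixed compact support and again adds $O(1)$ states.
Finally, $\kappa^2\|\Psi\|^2$ outweighs the attraction for $t>s+O(1)$.
Thus $N(\kappa)$ exceeds the number of negative directions of $8\pi q-3\delta\E$ on $t_0<t<s+O(1)$ by at most a constant.

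Both one-dimensional problems decouple in the eigenbasis of $\rho$.
For $\nu<1$ we apply Dirichlet-Neumann bracketing on intervals $[t,(1+\delta)t]$, on each of which $I$ and $A$ vary by factors $1+O(\delta)$.
There are only $O(\ln s)$ intervals, each with a counting error $O(1)$.
Letting $s\to\infty$ and then $\delta\to0$ gives $\pi N\simeq\sum_\sigma\int^sdt\sqrt{27\rho_\sigma W/4}$.
For $\nu=1$ we compare with the Euler equation $f''+\mu f/t^2=0$, whose solutions have $\pi^{-1}(\mu-1/4)_+^{1/2}\ln s+O(1)$ zeros up to $t=s$.
For $\nu>1$ the Hardy inequality leaves finitely many states.
With $\Gamma\equiv\sqrt{27}\,\tr\sqrt\rho$, we have proved that
\begin{align}\label{eq:count}
\pi N(e^{-s})=
\begin{cases}
\Gamma\sqrt{(1-2\nu)s}\;[1+o(1)] & (0\leq\nu<1/2),\\[2pt]
\Gamma\sqrt{s/\ln s}\;[1+o(1)] & (\nu=1/2),\\[2pt]
\dfrac{\Gamma\sqrt Z}{2(1-\nu)}\,s^{1-\nu}\,[1+o(1)] & (1/2<\nu<1),\\[8pt]
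[\gamma_1+o(1)]\ln s,\quad\gamma_1\equiv\frac12\sum_\sigma(27Z\rho_\sigma-1)_+^{1/2} & (\nu=1),\\[2pt]
O(1) & (\nu>1).
\end{cases}
\end{align}
This is our main result.
Since $N(\kappa)$ is finite for every $\kappa>0$, the negative spectrum consists of true bound states.
Ordering their energies as $-\kappa_n^2$ and inverting Eq.~(\ref{eq:count}) gives the sizes $R_n=1/\kappa_n$ in Table~\ref{tab:laws}.

It remains to show that noninteger $\nu$ occurs.
Let $D=2$ and choose
\begin{align}\label{eq:model}
P=1-\ket\chi\bra\chi,\qquad\ket\chi=\cos\alpha\ket{\up\up}+\sin\alpha\ket{\dn\dn},\qquad
U_{123}=-\lambda\,U_0(\xi)\ket{\up\up\up}\bra{\up\up\up}.
\end{align}
Here $0\leq\alpha\leq\pi/4$, and $U_0\geq0$ is any nonzero, bounded, symmetric function of compact support.
Appendix~\ref{app:positive} shows that a three-body resonance occurs at one critical $\lambda>0$.
It also shows that Eq.~(\ref{eq:tail}) holds there, with a spinor $\tau$ that has nonnegative entries and an even number of $\dn$ spins.

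The symmetric states of this parity are spanned by $\ket{\up\up\up}$ and $\ket{\mathsf w}=(\ket{\up\dn\dn}+\ket{\dn\up\dn}+\ket{\dn\dn\up})/\sqrt3$.
On them $M=3-3\ket{\chi_3}\bra{\chi_3}$, where $\ket{\chi_3}=\cos\alpha\ket{\up\up\up}+(\sin\alpha/\sqrt3)\ket{\mathsf w}$ is the symmetric projection of $\ket\chi\ket\up$.
For $\alpha>0$ the eigenvector orthogonal to $\chi_3$ has entries of both signs, and for $\alpha=0$ only $\ket{\up\up\up}$ is present in $\psi_0$.
Therefore $\tau\propto\chi_3$, and
\begin{align}\label{eq:two-component}
\nu=2\sin^2\alpha,\qquad
\rho_\dn=1-\rho_\up=\frac{\nu}{3(3-\nu)},\qquad
\Gamma=\frac{3(\sqrt{9-4\nu}+\sqrt\nu)}{\sqrt{3-\nu}}.
\end{align}
At $\alpha=0$ the $\up$ bosons have no pair interaction, and we recover $\ln R_n\simeq(\pi n)^2/27$.
For $0<\alpha<\pi/6$ the semisuper Efimov effect persists with a coefficient fixed by $\alpha$ alone, however strong $v$ is.
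At $\alpha=\pi/6$ the law is $\ln R_n\propto n^2\ln n$, a form previously obtained with long-range hopping~\cite{SunZhang}.
For $\pi/6<\alpha<\pi/4$ we have $1-\nu=\cos2\alpha$, which proves Eq.~(\ref{eq:headline}).

\section{Universality}
Equation~(\ref{eq:count}) shows which features of the tower are universal within the class (\ref{eq:H}).
The exponent depends on the potentials only through the eigenvalue $\nu$.
For $\nu\leq1/2$ the coefficient, too, is fixed by the spinor $\tau$.
For $\nu>1/2$ the trimer is normalizable, and the coefficient involves one further number $Z$, which is determined by the three-body problem.

Our proof assumes that the potential vanishes identically in the free channels and has a common shape in the others.
To examine these restrictions we use the RG, which also checks the coefficient in Eq.~(\ref{eq:q}).
This part of the paper is a field-theoretic derivation, not a mathematical proof, and Eq.~(\ref{eq:count}) does not rely on it.

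The effective theory of Ref.~\cite{Nishida} contains a pointlike trimer and three marginal couplings relevant to four bosons.
With spin, the two-body coupling $v_2$ is a Hermitian matrix on symmetric pair states.
The trimer vertex $g$ is a symmetric three-spin state, and the boson-trimer coupling $v_4$ is a $D\times D$ matrix.
The momentum integrals are unchanged.
Attaching spin indices to the flow equations of Ref.~\cite{Nishida}, in the normalization used there, gives
\begin{subequations}
\begin{align}
\frac{dv_2}{ds}&=\frac{v_2^2}{\pi},\\
\frac{dg}{ds}&=-\frac{|g|^2g}{2\pi^2}+\frac1\pi\sum_{i<j}(v_2)_{ij}\,g,\label{eq:RG_g}\\
\frac{dv_4}{ds}&=\frac9\pi\tr_{23}(gg^\dagger)+\frac{3v_4^2}{4\pi}-\frac{|g|^2v_4}{\pi^2}+O(g^2v_2),\label{eq:RG_v4}
\end{align}
\end{subequations}
at the momentum scale $e^{-s}$.
We suppose that there are no dimers.
Each eigenvalue of $v_2$ either vanishes, which corresponds to an infinite scattering length, or flows to $-\pi/s$ whatever its initial value.
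Thus $v_2=-\pi P/s+O(s^{-2})$, where $P$ projects onto the channels with finite scattering lengths.
Only this projector survives at low energy.

Equation~(\ref{eq:RG_g}) now aligns $g$ with the lowest eigenspace of $M$ that it overlaps, and its length obeys
\begin{align}
\frac{d}{ds}\frac1{|g|^2}=\frac1{\pi^2}+\frac{2\nu}{s}\frac1{|g|^2}.
\end{align}
The solution is $|g|^2=\pi^2I'/I$ with $I'\propto s^{-2\nu}$.
The change of behavior at $\nu=1/2$ reflects a competition between the two terms on the right-hand side: the self-energy of the trimer dominates for $\nu<1/2$, and pair rescattering dominates for $\nu>1/2$.
The last term of Eq.~(\ref{eq:RG_v4}) is smaller than the first by $1/s$.
Dropping it and substituting $v_4=-(4\pi/3)f'f^{-1}$, we obtain
\begin{align}
(If')'+\frac{27}{4}I'\rho f=0.
\end{align}
With $I'\simeq2\pi^2A^2$, this is the Euler-Lagrange equation of Eq.~(\ref{eq:q}).
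The poles of $v_4$ therefore follow Table~\ref{tab:laws} for general short-range pair potentials.

By the same argument, the model (\ref{eq:model}) represents all two-component bosons with exactly one $s$-wave channel of infinite scattering length.
Indeed, by the Takagi factorization~\cite{HornJohnson}, every symmetric state of two such spins equals $\ket\chi$ in a suitable basis, with $0\leq\alpha\leq\pi/4$.
The invariant content of $\alpha$ is the concurrence $\mathsf C=\sin2\alpha$~\cite{Wootters}.
In terms of it, the exponent of the tower is $p=\max\{2,(1-\mathsf C^2)^{-1/2}\}$ for $\mathsf C<1$.

\section{Concluding remarks}
We have proved that four bosons with finite-range forces in two dimensions realize $\ln R_n\propto n^p$ for every real $p\geq2$.
The semisuper Efimov effect is the lower end of this family, and the super Efimov effect marks its upper end.
Few-body scaling laws therefore do not form a discrete list.
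Their exponent can be varied continuously through the entanglement of one pair channel.

An infinite tower also needs less than the complete absence of pair interactions.
For two-component bosons, it suffices to tune one of the three $s$-wave pair channels together with the three-body force.
These are as many conditions on the interactions as for spinless bosons, although the spin states must in addition be degenerate and coupled by $\up\up\leftrightarrow\dn\dn$ collisions.
Whether schemes for controlling two- and three-body forces~\cite{Petrov} can be adapted to this setting is open.
As for the other members of this family, the rapid growth of $R_n$ means that only the lowest levels could be observed, and our asymptotic results do not fix their positions.

Two theoretical questions remain.
One is to extend the proof to nonzero potentials with infinite scattering length in the free channels.
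The other concerns spin-rotation-invariant systems, in which $\nu$ is fixed by recoupling coefficients.
There the trimer generally belongs to a multiplet, and $\rho$ has to be replaced by an exchange matrix on the joint spin space of the boson and the trimer.

\appendix

\section{Tail of the three-body wave function}\label{app:tail}
We prove Eqs.~(\ref{eq:tail}) and (\ref{eq:tail_error}).
Logarithmic factors of this kind are familiar for spinless bosons~\cite{Nishida,LiangYuTan}.
Let $\av{\cdot}$ be the average over the unit sphere $S^3$, with inner product $(u_1,u_2)=\av{u_1^\dagger u_2}$ and norm $\|\cdot\|$.
A prime on a function of $s$ is a derivative at fixed angles.
Outside the range of $U$, the function $u=r^2\psi_0$ satisfies
\begin{align}
\cL u=0,\qquad\cL=-\partial_s^2+2\partial_s+B,\qquad B=-\Delta_{S^3}+r^2V\geq0.
\end{align}

Let $\eta(z)$ be the regular radial solution of $(-\Delta+v)\eta=0$ in the plane, normalized to $\ln z+\text{const}$ outside the range of $v$.
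Then $\eta>0$, $0\leq z\partial_z\eta\leq1$, $(z\partial_z)^2\eta=z^2v\eta$ is bounded, and $\int d^2z\,v\eta=2\pi$.
Define the Hermitian matrix
\begin{align}
J=1-\sum_{i<j}\theta_0(z_{ij}/r)\Bigl[1-\frac{\eta(z_{ij})}{s}\Bigr]P_{ij}.
\end{align}
The smooth cutoff $\theta_0$ equals one near zero, and its support is small enough that the three terms do not overlap.
Where $\theta_0=1$,
\begin{align}
r^2(-\Delta+V)J=\bigl[2z\partial_z\eta/s^2+2\eta\,(s^{-2}-s^{-3})\bigr]P=O(1/s).
\end{align}
Elsewhere $J-1$ is a smooth function of the angles divided by $s$.
On the sphere, $\bm z/r$ is uniformly distributed over the unit disk, so $\av{r^2v\eta}=2$ and $\av{\theta_0\,(s-\eta)}=c_1+c_2e^{-2s}$ with constants $c_{1,2}$.
It follows that
\begin{align}\label{eq:J}
J',\,J'',\,BJ=O(1/s)\ \text{pointwise},\qquad\|J-1\|=O(1/s),\qquad\av{\cL J}=2M/s+O(s^{-2}).
\end{align}

Write $u=Ja(s)+u_\perp$ with $\av{Ju_\perp}=0$, so that $a$ is a symmetric spinor.
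Since $\av{u_\perp}=O(1/s)\|u_\perp\|$ and the first nonzero eigenvalue of $-\Delta_{S^3}$ is $3$, we have $(u_\perp,Bu_\perp)\geq2.9\|u_\perp\|^2$ for large $s$.
Put $T^2=\|u_\perp'\|^2+(u_\perp,Bu_\perp)$.
We project $\cL u=0$ onto $J$ and onto $u_\perp$, using
$\cL(Ja)=J(-a''+2a')-2J'a'+(\cL J)a$, Eq.~(\ref{eq:J}), and the first two derivatives of $\av{Ju_\perp}=0$.
In terms of $b=a'+Ma/s$, the results are
\begin{subequations}
\begin{align}
b'-2b&=O(s^{-2})|a|+O(s^{-1})(|a'|+T),\label{eq:proj1}\\
\operatorname{Re}(u_\perp,\cL u_\perp)&=O(s^{-1})(|a|+|a'|)\|u_\perp\|.\label{eq:proj2}
\end{align}
\end{subequations}

Let $\|\cdot\|_2$ be the norm of $L^2(s_1,\infty)$, and take a weight $w>0$ with $-5/4\leq w'/w\leq1/4$ and $w=O(e^{-s})$.
Because $\psi_0\in\mathcal H$, the functions $wa$, $wa'$, and $wT$ are square integrable, and boundary terms at infinity vanish along a sequence.
Multiply Eq.~(\ref{eq:proj2}) by $\tilde w^2$, where $\tilde w=w/s$, and integrate by parts.
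Apart from a boundary term at $s_1$, the integrand on the left becomes
\begin{align}
\tilde w^2\bigl[T^2+2(1+\tilde w'/\tilde w)\operatorname{Re}(u_\perp,u_\perp')\bigr]\geq\tilde w^2T^2/4.
\end{align}
Similarly, multiplying Eq.~(\ref{eq:proj1}) by $w^2b^\dagger$ gives $\frac34\|wb\|_2\leq\|w(b'-2b)\|_2$.
Since $|a'|\leq|b|+3|a|/s$, these inequalities combine for large $s_1$ into
\begin{align}\label{eq:weighted}
\|wb\|_2+\|wT/s\|_2\leq C\|wa/s^2\|_2+C_1w(s_1).
\end{align}
Neither constant depends on $w$, and $C$ does not depend on $s_1$.

First choose $w=s^{-5}e^{-(s-s_2)_+}$.
Integrating the derivative of $w^2|a|^2/s$ gives
\begin{align}
11\|wa/s\|_2^2\leq2\|wa/s\|_2\|wa'\|_2+C_1\leq6\|wa/s\|_2^2+2\|wa/s\|_2\|wb\|_2+C_1.
\end{align}
Together with Eq.~(\ref{eq:weighted}) and $C/s_1<1$, this bounds $\|wa/s\|_2$ and $\|wa'\|_2$ uniformly in $s_2$.
Hence $a=O(s^6)$.

Now suppose that $a=O(s^{-k})$ for some real $k$.
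Choosing $w=e^{-|s-\bar s|/4-(s-s_2)_+}$ and letting $s_2\to\infty$, we obtain
\begin{align}\label{eq:local}
\int_{\bar s}^{\bar s+1}\!ds\,(|b|^2+T^2/s^2)=O(\bar s^{-2k-4}).
\end{align}
The component of $a$ in the eigenspace $M=\mu$ satisfies $(s^\mu a_\mu)'=s^\mu b_\mu$.
Therefore $a_\mu=c_\mu s^{-\mu}+O(s^{-k-1})$ if $\mu<k+1$, and $a_\mu=O(s^{-k-1}\ln s)$ otherwise.
If all $c_\mu$ vanish, we repeat the argument with $k+1/2$ in place of $k$.
If this never stops, $\int_{\bar s}^{\bar s+1}ds\,(\|u\|^2+\|u'\|^2)$ decays faster than every power of $\bar s$.
Otherwise let $\nu$ be the smallest $\mu$ with $c_\mu\neq0$, and write $c_\nu=c\tau$.
Then $a=A\tau+o(A)$.
Equation~(\ref{eq:local}) with $k=\nu$ shows that $a'$ and $T$ are $O(A/s)$ in the mean square over unit intervals, while Eq.~(\ref{eq:J}) gives $(Ja,BJa)=O(A^2/s)$.
This proves Eq.~(\ref{eq:tail_error}).

\section{Boson-trimer channel function}\label{app:channel}
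Define the cones $\cone_j(\epsilon)=\{|\xi_j|<\epsilon|y_j|\}$.
Fix $\epsilon_0$ so small that the four $\cone_j(2\epsilon_0)$ are disjoint and, for large $R$, boson $j$ does not interact in the $j$th cone.
Choose a smooth permutation-invariant function $t(x)$ with $t(e^lx)=t(x)+l$ and $t=\ln|y_j|$ on $\cone_j(\epsilon_0)$.
Then $|\nabla t|$ is comparable to $1/R$.
We define the integral $[F]_t$ over a level set by $\int d^6x\,F=\int dt\,[F]_t$.
Within a cone it equals $e^{2t}\int d\varphi\,d^4\xi\,F$, where $\varphi$ is the polar angle of $y$.

Let $L$ be large.
From here on, $o(1)$ refers to large $t$ or $t_0$ at fixed $L$.
Constants $C$ are independent of $L$, whereas $C_L$ may depend on it.
Take a smooth $\Theta(l)$ that equals one for $l\leq1$ and zero for $l\geq2$, and set
\begin{align}
\Phi_\infty=\sum_j\frac{\tau_j}{|\xi_j|^2}\prod_{k\neq j}\Theta_k,\qquad
\Theta_k=\Theta\Bigl(\frac1L\ln\frac{|y_k|}{|\xi_k|}\Bigr).
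\end{align}
Away from the planes $\xi_j=0$, which are excluded below, $\Delta\Phi_\infty$ is supported in the four layers $e^{-2L}\leq|\xi_k|/|y_k|\leq e^{-L}$.
In the $k$th layer it equals $\Delta(\Theta_kS_k)$, where $S_k=\sum_{j\neq k}\tau_j/|\xi_j|^2$ is harmonic.
Its size is at most $C/(L|\xi_k|^2|y_k|^2)$.

By Eq.~(\ref{eq:rho}), $\tau_k^\dagger S_k=27\rho/(8|y_k|^2)+O(|\xi_k|/|y_k|^3)$.
Moreover, $\int d^4\xi\,|\xi|^{-2}\Delta_\xi\Theta_k=4\pi^2$.
All other contributions to $\Phi_\infty^\dagger\Delta\Phi_\infty$ carry an extra factor $|\xi_k|/|y_k|$.
Summing over the four layers, we find
\begin{align}\label{eq:exchange}
[R^2|\Delta\Phi_\infty|^2]_t\leq\frac CL,\qquad
[\Phi_\infty^\dagger\Delta\Phi_\infty]_t=8\pi\,\frac{27\pi^2}{2}\rho+O(e^{-L}).
\end{align}

We now join $\Phi_\infty$ to the exact trimer.
Let $\theta_j$ be a smooth function of $|\xi_j|/|y_j|$ that equals one on $\cone_j(\epsilon_0/2)$ and is supported in $\cone_j(\epsilon_0)$.
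Let $\Lambda$ be the product over the six pairs of a function that vanishes for $z<e^{t/3}$, equals one for $z>e^{2t/3}$, and is linear in $\ln z$ in between.
For large $t$ it vanishes on the support of $V$, and $[|\nabla\Lambda|^2/R^4+(1-\Lambda)^2/R^6]_t=O(1/t)$.
Define
\begin{align}\label{eq:Phi}
\Phi=\sum_j\theta_j\,\psi_0(\xi_j)\otimes1_j+A(t)\,\Lambda\Bigl(\Phi_\infty-\sum_j\theta_j\frac{\tau_j}{|\xi_j|^2}\Bigr),
\end{align}
where $1_j$ places the input spin state on boson $j$.
This function is symmetric, and it is locally Lipschitz because the potentials are bounded.

In the cores $\cone_j(e^{-2L})$ we have exactly $\Phi=\psi_0(\xi_j)\otimes1_j$, and hence $H\Phi=0$.
Let $\Omega$ be the complement of the four smaller cones $\cone_j(e^{-3L})$.
On $\Omega$ the three-body potentials vanish for large $t$, and $A(\ln|\xi_j|)\simeq A(t)$.
Equation~(\ref{eq:tail_error}) and the bound on $\Lambda$ then give
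\begin{align}\label{eq:close}
\Bigl[|\nabla(\Phi-A\Phi_\infty)|^2+\frac{|\Phi-A\Phi_\infty|^2}{R^2}+|V^{1/2}\Phi|^2\Bigr]_{t,\Omega}=o(A^2),
\end{align}
where the subscript restricts the integral to $\Omega$.
It also follows that
\begin{align}\label{eq:G}
G(t)\equiv[|\nabla t|^2\Phi^\dagger\Phi]_t=8\pi I(t)+O(C_LA^2)=8\pi I(t)\,[1+o(1)].
\end{align}
The splitting in the main text is defined by $f=G^{-1}[|\nabla t|^2\Phi^\dagger\Psi]_t$, or equivalently
\begin{align}\label{eq:orth}
[|\nabla t|^2\Phi^\dagger\Xi]_t=0\quad\text{for all }t.
\end{align}
The norm comparisons stated below Eqs.~(\ref{eq:estimates}) follow from Eqs.~(\ref{eq:G}) and (\ref{eq:orth}).

\section{Energy estimates}\label{app:energy}
We first prove Eq.~(\ref{eq:est3}).
The method of separating a threshold solution inside cones is that of Vugalter and Zhislin~\cite{VZ}; see also Ref.~\cite{BBV}.
By the Rellich theorem, $U$ is compact on $\mathcal H$.
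Hence $h$ is bounded below by a positive multiple of $Q_0$ on the orthogonal complement of $\psi_0$ in $\mathcal H$.
By the Hardy inequality in $\R^4$, every $\psi\in\mathcal H$ has a coefficient $\beta$, linear in $\psi$, such that
\begin{align}\label{eq:gap}
\int\!d^4\xi\,\frac{|\psi-\beta\psi_0|^2}{|\xi|^2}\leq C\,h[\psi].
\end{align}

Apply Eq.~(\ref{eq:IMS}) to $\Xi$ with five functions.
For $j=1,\dots,4$, let $\zeta_j$ be a function of $L_1^{-1}\ln(|y_j|/|\xi_j|)$ that equals one on $\cone_j(e^{-2L_1})$ and vanishes outside $\cone_j(e^{-L_1})$.
Let $\zeta_0$ complete the partition.
With $d=\min_j|\xi_j|$, we have $\sum_i|\nabla\zeta_i|^2\leq C/(L_1d)^2$.
Put $\Xi_i=\zeta_i\Xi$ and $F=\sum_iQ(\Xi_i)$.
For large $t_0$ every term of $F$ is nonnegative, because
\begin{align}
Q(\Xi_j)=\int\!d^2y_j\,h[\Xi_j]+\|\nabla_{y_j}\Xi_j\|^2,\qquad
Q(\Xi_0)\geq\|\nabla\Xi_0\|^2\geq\|\Xi_0/d\|^2/C.
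\end{align}
Equation~(\ref{eq:gap}) at fixed $y_j$ yields $\Xi_j=\psi_0\otimes\beta_j(y_j)+\tilde\Xi_j$ with $\|\tilde\Xi_j/|\xi_j|\|^2\leq CF$.
Define $\mathcal B=\sum_j\int d^2y\,I|\beta_j|^2/|y|^2$, where $I=I(\ln|y|)$.
In the layers where the $\zeta_i$ vary, the squared norm of $\psi_0$ at fixed $y$ is $O(L_1A^2)=o(I)$.
Therefore
\begin{align}\label{eq:F}
\|\Xi/R\|^2\leq C(F+\mathcal B),\qquad Q(\Xi)\geq(1-C/L_1^2)F-o(1)\mathcal B.
\end{align}

To bound $\mathcal B$, consider $m_j(y)=\int_{|\xi|<|y|}d^4\xi\,\psi_0^\dagger\Xi_j$.
Since $\int_{|\xi|<|y|}d^4\xi\,|\xi|^2|\psi_0|^2=O(A^2|y|^2)$, the Cauchy-Schwarz inequality gives $|m_j-I\beta_j|^2\leq CA^2|y|^2h[\Xi_j]$.
Thus
\begin{align}
\mathcal B\leq2\sum_j\int\!d^2y\,\frac{|m_j|^2}{I|y|^2}+o(1)F.
\end{align}
Split $m_j$ into its average $\bar m$ over $\varphi$, which is independent of $j$ by symmetry, and the rest.
We have $|\partial_\varphi m_j|^2\leq I|y|^2\int d^4\xi\,|\nabla_y\Xi_j|^2$.
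By the Poincar\'e inequality on the circle, the rest contributes at most $CF$.

For the average, note that $8\pi\bar m=\sum_j[|\nabla t|^2\psi_0^\dagger\Xi_j]_t$.
The integrand agrees with that of Eq.~(\ref{eq:orth}) in the cones $\cone_j(e^{-2\max(L,L_1)})$.
Consequently $|\bar m|^2\leq C_{L,L_1}A^2[|\Xi|^2/R^2]_t$, and the average contributes $o(1)\|\Xi/R\|^2$.
Altogether $\mathcal B\leq CF+o(1)(F+\mathcal B)$, so that $\mathcal B\leq CF$ for large $t_0$.
Fixing $L_1$ large and independent of $L$ in Eq.~(\ref{eq:F}) proves Eq.~(\ref{eq:est3}).

Using Eq.~(\ref{eq:IMS}) once more with $L_1=3L$, so that $\zeta_0=1$ on $\Omega$, and dropping $Q(\Xi_j)\geq0$, we also obtain
\begin{align}\label{eq:outer}
\int_\Omega\!d^6x\,\bigl(|\nabla\Xi|^2+|V^{1/2}\Xi|^2\bigr)\leq Q(\Xi)+C_L\|\Xi/R\|^2\leq C_LQ(\Xi).
\end{align}

We turn to Eqs.~(\ref{eq:est1}) and (\ref{eq:est2}).
Extend $Q$ to matrix functions by taking the trace, and let $Y$ be such a function with compact support in $t>t_0$.
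Split it with a scale-invariant cutoff into a part supported in the cores and a part supported in $\Omega$.
The first part does not contribute to $Q(Y,\Phi)$, because $H\Phi=0$ there.
In the second we replace $\Phi$ by $A\Phi_\infty$ using Eq.~(\ref{eq:close}), and integrate by parts.
Since $A'=O(A/t)$, this gives
\begin{align}\label{eq:master}
\Bigl|Q(Y,\Phi)+\int\!d^6x\,A\tr(Y^\dagger\Delta\Phi_\infty)\Bigr|
\leq o(1)\int\!dt\,A\Bigl[|\nabla Y|^2+|V^{1/2}Y|^2+\frac{|Y|^2}{R^2}\Bigr]_{t,\Omega}^{1/2}.
\end{align}
With $\nabla_t\equiv\nabla t\cdot\nabla$, the product rule gives for any $\Psi$
\begin{align}\label{eq:product}
Q(\Psi,\Phi f)=Q(\Psi f^\dagger,\Phi)+\int\!d^6x\,\bigl[(\nabla_t\Psi)^\dagger\Phi-\Psi^\dagger\nabla_t\Phi\bigr]f'.
\end{align}
In the cores, both $\nabla_t\Phi$ and $\Delta t$ vanish.

Take first $\Psi=\Phi f$.
The integral in Eq.~(\ref{eq:product}) is $\int dt\,f'^\dagger Gf'$, up to a term bounded by $C_L\int dt\,A^2|f||f'|=o(1)\E[f]$.
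Equations~(\ref{eq:exchange}), (\ref{eq:close}), and (\ref{eq:master}) with $Y=\Phi ff^\dagger$ evaluate the other term.
Together with Eq.~(\ref{eq:G}), they give
\begin{align}
\bigl|Q(\Phi f)-8\pi q[f]\bigr|\leq[Ce^{-L}+o(1)]\,\E[f].
\end{align}

Take next $\Psi=\Xi$.
After an integration by parts, the term with $f''$ vanishes by Eq.~(\ref{eq:orth}); for Lipschitz $f$ this follows by approximation.
The integral in Eq.~(\ref{eq:product}) becomes $-\int d^6x\,\Xi^\dagger(2\nabla_t\Phi+\Phi\Delta t)f'$.
Its integrand is supported in $\Omega$, so it is bounded by
\begin{align}
C_L\Bigl(\int\!dt\,A^2|f'|^2\Bigr)^{1/2}\|\Xi/R\|=o(1)\sqrt{\E[f]\,Q(\Xi)}.
\end{align}
For the other term we use Eq.~(\ref{eq:master}) with $Y=\Xi f^\dagger$, along with Eqs.~(\ref{eq:est3}), (\ref{eq:outer}), and the first bound in Eq.~(\ref{eq:exchange}).
The result is
\begin{align}
|Q(\Xi,\Phi f)|\leq[CL^{-1/2}+o(1)]\sqrt{\E[f]\,Q(\Xi)}.
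\end{align}
Choosing first $L$ and then $t_0$ large proves Eqs.~(\ref{eq:est1}) and (\ref{eq:est2}).

\section{Resonance of two-component bosons}\label{app:positive}
For the model (\ref{eq:model}), compactness implies that the supremum
\begin{align}
\frac1\lambda=\sup_{\psi\in\mathcal H}\frac{\int d^4\xi\,U_0|\psi_{\up\up\up}|^2}{Q_0[\psi]}
\end{align}
is attained.
At this $\lambda$ we have $h\geq0$, and the kernel of $h$ is nontrivial.
In the product basis of spins, all off-diagonal elements of $h$ are nonpositive.
Replacing each component of $\psi$ by its modulus cannot raise $h[\psi]$, and therefore maps the kernel into itself.

For a solution with nonnegative components, $\phi=\psi_{\up\up\up}$ satisfies
\begin{align}\label{eq:super}
(-\Delta+V_0)\phi\geq0,\qquad V_0=\sum_{i<j}v(z_{ij}).
\end{align}
By the strong maximum principle, $\phi$ is either strictly positive or identically zero.
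In the latter case $Q_0[\psi]=h[\psi]=0$, so $\psi=0$.
Hence the $\up\up\up$ component of a nonzero solution vanishes nowhere.
The kernel is thus one dimensional and is spanned by some $\psi_0\geq0$.
The Hamiltonian conserves the parity of the number of $\dn$ spins and has no attraction in the odd sector, so $\psi_0$ is even.

It remains to exclude decay of $r^2\psi_0$ faster than every power of $s$.
Let $J_0>0$ be the scalar version of $J$, obtained by setting $P=1$, and put $X=J_0s^K$ with $K\geq2$.
Where $\theta_0=1$,
\begin{align}
r^2(-\Delta+V_0)X=-(K-1)s^{K-2}\bigl[2z\partial_z\eta+2\eta+(K-2)\eta/s\bigr]<0.
\end{align}
Elsewhere the same expression equals $s^{K-1}[-2K+O(1)+O(K^2/s)]$, where the $O(1)$ term is independent of $K$.
For a large fixed $K$, the function $X$ is thus a strict subsolution for all $s$ beyond some $s_1$.

Choose $X_1>\max_{s=s_1}X$, and extend $X_+=(X-X_1)_+$ by zero to $s<s_1$.
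By Kato's inequality, $(-\Delta+V_0)X_+$ is a nonpositive measure on $\R^4$, and it is not zero.
Let $\zeta$ be a radial cutoff that falls from one to zero over $\bar s<s<\bar s+1$.
Green's identity and Eq.~(\ref{eq:super}) give
\begin{align}
\int\!d^4\xi\,\nabla\zeta\cdot(X_+\nabla\phi-\phi\nabla X_+)\geq-\int\zeta\,\phi\,(-\Delta+V_0)X_+\geq\text{const}>0
\end{align}
for all large $\bar s$.
The left-hand side is at most $C\bar s^K\bigl(\int_{\bar s}^{\bar s+1}ds\,(\|u\|^2+\|u'\|^2)\bigr)^{1/2}$, which would tend to zero under rapid decay.
Equation~(\ref{eq:tail}) therefore holds.
Since $\tau$ is the limit of the shell averages of $r^2\psi_0/A$, it is even and has nonnegative entries.

\end{document}
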